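\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{HJ}{Hales--Jewett theorem}

\title{\vspace{-0.7cm}Local colourings and combinatorial lines of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Conlon's theorem that the Hales--Jewett number for three letters is at most doubly exponential in the number of colours.
\end{abstract}

\section{Introduction}

The Hales--Jewett theorem~\cite{HJ63} is the basic Ramsey-type statement about words. Write $[m] = \{1, \dots, m\}$ and regard $[m]^n$ as the set of words of length $n$ over $[m]$. Given a word of length $n$ over $[m] \cup \{*\}$ with at least one $*$, we may choose a letter of $[m]$ and substitute it for every $*$. The $m$ words obtained in this way form a \emph{combinatorial line}.

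\begin{HJ}
If $n$ is sufficiently large in terms of $m$ and $r$, then, however $[m]^n$ is coloured with $r$ colours, some combinatorial line is monochromatic.
\end{HJ}

Let $HJ(m,r)$ be the least such $n$. Shelah's proof~\cite{S88} shows that this function has a primitive recursive upper bound and, for $m = 3$, gives a bound of tower type in $r$. Conlon~\cite{C22} improved this to $HJ(3,r) \leq 2^{2^{cr}}$ for some constant $c$. The purpose of this note is to give a simpler proof of his result, in the following explicit form.

\begin{theorem} \label{main}
For every positive integer $r$,
$$HJ(3,r) \leq \sum_{i=0}^{r-1} r^{4^i} \leq 2^{2^{3r}}.$$
\end{theorem}

Conlon's argument gives the same sum with $6$ in place of $4$. Recently, Mouhib~\cite{M26} replaced its pigeonhole steps with convexity estimates to obtain the sharper, but still doubly exponential, bound $HJ(3,r) < r^{2^r}$ for $r \geq 2$. Both proofs divide the coordinates into $r$ blocks, inductively construct an $r$-dimensional subcube on which the colouring has a special form and then use a second argument to find a line in that subcube. We need neither the subcube nor the second argument. Instead, we attach a single number to each colouring and show that, in the absence of a monochromatic line, this number can be reduced by recolouring a smaller cube.

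Several ingredients are borrowed. The pigeonhole step and the words $1^p 3^{q-p} 2^{s-q}$ come from Shelah~\cite{S88}, while treating the outcome of that step as part of a new colour, at only polynomial cost, is a device from~\cite{C22}. Ruling out one colour at a time is the strategy of Graham and Solymosi~\cite{GS06} for corners in the grid, and the name `local' is taken from an analogous notion for graphs~\cite{GLST87}. What we add is a version of this notion for words and the reduction in Lemma~\ref{step}.

\section{The proof}

An $s$-colouring is a colouring with at most $s$ colours, and a colouring is \emph{line-free} if it has no monochromatic combinatorial line. For a word $z$ over $[3]$ and $i \in \{1,2\}$, let $z(i)$ be the result of changing every $3$ in $z$ to $i$. If $z$ contains a $3$, then $\{z(1), z(2), z\}$ is a combinatorial line. Otherwise, $z(1) = z(2) = z$.

Given a colouring $\chi$ of $[3]^n$, define the \emph{palette} of a colour $a$ to be
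\[P_\chi(a) = \{\chi(z) : z \in [3]^n \mbox{ and } \chi(z(1)) = \chi(z(2)) = a\}\]
and call $\chi$ \emph{$k$-local} if every palette has at most $k$ elements. Every $r$-colouring is $r$-local. On the other hand, $a \in P_\chi(a)$ whenever $a$ is the colour of a word with no threes, so no colouring is $0$-local. This includes the case $n = 0$, where the cube consists of the empty word.

\begin{lemma} \label{step}
Let $k, s \geq 1$ and $n \geq 0$. If $[3]^{n+s}$ has a line-free $k$-local $s$-colouring $\chi$, then $[3]^n$ has a line-free $(k-1)$-local $s^4$-colouring $\chi'$.
\end{lemma}

\begin{proof}
For each $x \in [2]^n$, two of the $s+1$ words $x 1^p 2^{s-p}$ with $0 \leq p \leq s$ have the same colour, where exponents denote repetition. We may therefore fix a word $w_x = 1^p 3^{q-p} 2^{s-q}$ with $0 \leq p < q \leq s$ and a colour $a_x$ such that
\begin{equation} \label{pair}
\chi(x \, w_x(1)) = \chi(x \, w_x(2)) = a_x.
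\end{equation}
For $z \in [3]^n$, put
\[\chi'(z) = \big(w_x, \, a_x, \, \chi(z w_x)\big), \quad \mbox{where } x = z(1).\]
This uses at most $\binom{s+1}{2} s^2 \leq s^4$ colours. It is line-free, since appending $w$ to each word of a line with $\chi'$-colour $(w,a,b)$ would give a line with $\chi$-colour $b$.

To bound the palette of a colour $(w,a,b)$, suppose that $\chi'(z(1)) = \chi'(z(2)) = (w,a,b)$. Then $(w_x, a_x) = (w,a)$ for both $x = z(1)$ and $x = z(2)$. Hence, $\chi'(z) = (w, a, \chi(zw))$ and, by~\eqref{pair}, the words
\[(zw)(1) = z(1) w(1) \quad \mbox{and} \quad (zw)(2) = z(2) w(2)\]
both have $\chi$-colour $a$. It follows that $P_\chi(a)$ contains $\chi(zw)$ and, as these two words have no threes, that it also contains $a$. But $w$ contains a $3$, so the two words form a line with $zw$, which forces $\chi(zw) \neq a$. This leaves at most $k-1$ possibilities for $\chi(zw)$ and so for $\chi'(z)$.
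\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n = \sum_{i=0}^{r-1} r^{4^i}$ and suppose that $[3]^n$ has a line-free $r$-colouring. This colouring is $r$-local, so $r$ applications of Lemma~\ref{step}, with $s = r, r^4, \dots, r^{4^{r-1}}$ in turn, produce a $0$-local colouring of $[3]^0$, which is impossible. Therefore, $HJ(3,r) \leq n \leq r^{4^r} \leq 2^{2^{3r}}$.
\end{proof}

Finally, we remark that the lemma extends to any alphabet $[m]$ with $m \geq 3$. Let $z(i)$ be the result of changing every $m$ in $z$ to $i$ and define palettes by the condition $\chi(z(1)) = \dots = \chi(z(m-1)) = a$. If $\chi$ is an $s$-colouring of $[m]^{n+h}$ with $h = HJ(m-1,s)$, then, for each $x \in [m-1]^n$, there is a word $w_x \in [m]^h$ containing an $m$ such that $x \, w_x(1), \dots, x \, w_x(m-1)$ all have the same colour. The rest of the proof is unchanged, except that each step now uses up $h$ coordinates and leaves at most $m^h s^2$ colours. By induction on $m$, this proves the full Hales--Jewett theorem. When $m = 4$, Theorem~\ref{main} shows that each of the $r$ steps costs a bounded number of exponentials, so we also recover Conlon's upper bound~\cite{C22} for $HJ(4,r)$, a tower of height $O(r)$.

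\end{document}
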